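\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Translated lattice crosses: an elementary proof]{Translated lattice crosses\\
and Heisenberg Uniqueness Pairs:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radchenko and Ramos proved that, for every $\theta\in\R$, the hyperbola $xy=1$ and the
translated lattice cross $((\Z+\theta)\times\{0\})\cup(\{0\}\times\beta\Z)$ form a
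Heisenberg Uniqueness Pair exactly when $\beta\le1$. We give a short, self-contained proof
of both implications.

For $\beta>1$ we write down a counterexample. It is a finite combination of Poisson
kernels, built from two orbits of the M\"obius map $z\mapsto\beta/(2-z)$, and it vanishes
on the cross because a sum telescopes. For $\beta\le1$ we compare a solution with the
function $1/(1-t^2)$; the critical case then comes down to the divergence of the harmonic
series. The proof uses no entire functions with prescribed zeros, no iteration scheme and
no ergodic theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background}
How few values of a Fourier transform suffice to determine a measure that lives on a given
curve? This form of the uncertainty principle was put forward by H.~Hedenmalm and
A.~Montes-Rodr\'iguez \cite{HM1}. For a finite complex Borel measure $\mu$ on the plane,
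write
\[
\widehat\mu(x,y)=\int_{\R^2}e^{-\pi i(xs+yt)}\,d\mu(s,t).
\]
A curve $\Gamma$ and a set $\Lambda\subset\R^2$ form a \emph{Heisenberg Uniqueness Pair}
(H.U.P.) if $\mu=0$ is the only such measure which is supported on $\Gamma$, is absolutely
continuous with respect to arclength, and has $\widehat\mu=0$ on $\Lambda$.

From now on $\Gamma$ is the hyperbola $\{xy=1\}$. Then $u=\widehat\mu$ solves the
Klein--Gordon equation $u_{xy}+\pi^2u=0$, and it is natural to sample $u$ along the two
characteristic lines through the origin, on the sets
\[
\Lambda_\beta^\theta=\big((\Z+\theta)\times\{0\}\big)\cup\big(\{0\}\times\beta\Z\big),
\qquad \beta>0,\quad\theta\in\R.
\]
The main result of \cite{HM1} is that $(\Gamma,\Lambda^0_\beta)$ is an H.U.P. precisely for
$\beta\le1$. At $\beta=1$ its proof rests on the ergodic theory of a Gauss-type map, while
for $\beta>1$ a difference of two Poisson kernels is a counterexample. The dynamical
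approach was developed further in \cite{CHM,HM2}.

\subsection{Main results}
This note is about the effect of the translation $\theta$.

\begin{question}[part of Open problem (a) in \cite{HM1}]
Given $\theta\in\R$, which values of $\beta$ make $(\Gamma,\Lambda^\theta_\beta)$ an H.U.P.?
\end{question}

The answer, due to D.~Radchenko and J.~P.~G.~Ramos, does not depend on $\theta$.

\begin{theorem}[{\cite[Theorem 1]{RR}}]\label{thm:main}
Let $\theta\in\R$ and $\beta>0$. The pair $(\Gamma,\Lambda^\theta_\beta)$ is a Heisenberg
Uniqueness Pair if and only if $\beta\le1$.
\end{theorem}

Our purpose is to prove Theorem~\ref{thm:main} by elementary means. We first recall how it
was obtained.

Uniqueness for $\beta\le1$ is due to D.~K.~Giri and R.~Rawat \cite{GR2}. The proof of it
given in \cite{RR} quotes from \cite{HM2} the decay of the iterates of a transfer operator.
In the other direction, differences of two Poisson kernels give counterexamples for
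$\theta=1/p$ and $\beta>p$, where $p$ is a positive integer \cite{GR1}. To reach every
$\beta>1$, Radchenko and Ramos adapt the method of Kulikov, Nazarov and Sodin \cite{KNS}.
They combine a four-dimensional radial Fourier transform, Levin's entire functions with
prescribed zeros, contour shifts, and an iterative interpolation scheme. More recently,
Z.~Wan \cite{Wan} used the spectral theory of twisted transfer operators on functions of
bounded variation to construct counterexamples on a single branch of $\Gamma$. His result
allows both arms to be translated; for $\Lambda_\beta^\theta$ it covers $\beta>4$.

It turns out that Poisson kernels suffice for all $\beta>1$, if one takes more than two.

\begin{theorem}\label{thm:negative}
Let $\beta>1$ and $\theta\in\R$. There is a nonzero finite linear combination $\psi$ of
Poisson kernels of the upper half-plane such that
\begin{equation}\label{eq:cond}
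\int_\R\psi(t)e^{-\pi i(n+\theta)t}\,dt=0
\quad\text{and}\quad
\int_\R\psi(t)e^{-\pi i\beta n/t}\,dt=0
\qquad\text{for all }n\in\Z.
\end{equation}
\end{theorem}

One map, $M(z)=\beta/(2-z)$, governs both halves of Theorem~\ref{thm:main}. For $\beta>1$
it is a rotation of the hyperbolic plane. We follow two orbits for about one full turn,
choosing them so that they agree modulo $2$ at the start and at the end. The same phases
are attached to both orbits, and this is why $\theta$ causes no obstruction. For $\beta=1$
the map is conjugate to a translation. A nonzero solution of \eqref{eq:cond} would then
produce a set of positive measure which this translation maps into itself and which has
finite logarithmic measure, and there is no such set.

Several ingredients are borrowed. Testing against Poisson kernels, periodization, the
operator $T$ of Section~\ref{sec:main} and its invariant density $1/(1-t^2)$ all come from
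\cite{HM1,HM2}. Removing $\theta$ by taking absolute values is done in \cite{GR2,RR}.
Passing to the positive part of a subinvariant function is a standard device for Markov
operators \cite{LM}. Our finite sums are similar in spirit to the sums of Gaussians that
Radchenko and Stoller \cite{RS} obtain from relations in matrix groups. As far as we know,
the two-orbit construction is new, as is the treatment of $\beta=1$ through a single branch
of $T$. Apart from basic measure theory, we use only Poisson's formula and the uniqueness
theorem for Fourier series.

Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:negative} is proved in
Section~\ref{sec:negative} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.
Section~\ref{sec:app}, which is not needed for either proof, shows that the counterexamples
span an infinite-dimensional space.

\subsection*{LLM Usage}
This note was written by a large language model.

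\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
The Poisson kernel at a point $z=x+iy$ of the upper half-plane $\C_+$ is
\[
P_z(t)=\frac1\pi\,\frac{y}{(t-x)^2+y^2}.
\]
Kernels at distinct points have distinct poles, so they are linearly independent.
Poisson's formula states that a bounded harmonic function $H$ on $\C_+$, with boundary
values $H(t)$ for almost every $t$, satisfies $H(z)=\int_\R P_z(t)H(t)\,dt$.

\subsection{The main equivalence and the maps $S$ and $M$}
The parametrization $t\mapsto(t,1/t)$ identifies the finite measures on $\Gamma$ that are
absolutely continuous with respect to arclength with the functions $\psi\in L^1(\R)$, and
then
\[
\widehat\mu(x,y)=\int_\R\psi(t)e^{-\pi i(xt+y/t)}\,dt.
\]
Hence $(\Gamma,\Lambda_\beta^\theta)$ is an H.U.P. if and only if $\psi=0$ is the only
integrable solution of \eqref{eq:cond}.

We use two automorphisms of $\C_+$,
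\[
S(z)=-\frac\beta z,\qquad M(z)=\frac{\beta}{2-z},
\]
and write $M^k$ for the $k$-th iterate of $M$. They satisfy
\begin{equation}\label{eq:SM}
S(Mz)=z-2,\qquad S(z-2)=Mz.
\end{equation}

\section{Proof of Theorem \ref{thm:negative}}\label{sec:negative}

\subsection{Two orbits of a rotation}
Let $\beta>1$, and write $\beta=1+b^2$ with $b=\tan\phi$ and $0<\phi<\pi/2$. Since
$M(1+bu)=1+b\,\frac{u+b}{1-bu}$, in the variable $u$ the map $M$ is given by a rotation
matrix, and so
\begin{equation}\label{eq:iterate}
M^k(1+bu)=1+b\,\frac{u\cos k\phi+\sin k\phi}{\cos k\phi-u\sin k\phi}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:cayley}
C(Mz)=e^{2i\phi}C(z),\qquad\text{where}\quad C(z)=\frac{z-1-ib}{z-1+ib}.
\end{equation}

\begin{lemma}\label{lem:orbits}
There are an integer $m\ge1$ and points $z_+,z_-\in\C_+$ such that:
\begin{enumerate}[\normalfont(I)]
\item both $z_+-z_-$ and $M^{2m}z_+-M^{2m}z_-$ belong to $2\Z$;
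\item one of $z_+,z_-$ occurs only once among the $2m$ points $M^{2k}z_\pm$, $0\le k<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\geq1$ be an integer nearest to $\pi/(2\phi)$, and put $\delta=2m\phi-\pi$, so that
$|\delta|\le\phi$. If $\delta=0$, then $M^{2m}$ is the identity and $z_\pm=\pm1+i$
satisfy (I). Otherwise \eqref{eq:iterate} can be written as
\[
M^{2m}z=1-p-\frac{r^2}{z-1-p},\qquad p=b\cot\delta\neq0,\qquad r=\frac{b}{|\sin\delta|}.
\]
Here $r>1$, because $|\sin\delta|\le\sin\phi<b$. Put $y=\sqrt{r^2-1}$. Since
$r^2/(\pm1+iy)=\pm1-iy$, the points
\[
z_\pm=1+p\pm1+iy\qquad\text{satisfy}\qquad M^{2m}z_\pm=1-p\mp1+iy,
\]
and (I) holds again.

In both cases $z_+$ and $z_-$ have the same imaginary part and lie at different distances
from the line $\operatorname{Re}z=1$. The formula
\[
1-|C(z)|^2=\frac{4b\operatorname{Im}z}{(\operatorname{Re}z-1)^2+(\operatorname{Im}z+b)^2}
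\]
therefore gives $|C(z_+)|\ne|C(z_-)|$. Let $z_*$ be the one with the larger value of $|C|$.
By \eqref{eq:cayley}, $z_*$ is not on the orbit of the other point. Moreover, for $0<k<m$
we have $0<4k\phi\le2\pi+2\delta-4\phi<2\pi$, and hence
$C(M^{2k}z_*)=e^{4ik\phi}C(z_*)\ne C(z_*)$. This proves (II).
\end{proof}

\subsection{A telescoping sum and conclusion}
Take $m$ and $z_\pm$ from Lemma~\ref{lem:orbits}, let $\omega=e^{-2\pi i\theta}$, and define
\begin{equation}\label{eq:psi}
h=\sum_{k=0}^{m-1}\omega^k\big(P_{M^{2k+1}z_+}-P_{M^{2k+1}z_-}\big),
\qquad
\psi(t)=h(t)-\omega\,h(t+2).
\end{equation}
As $P_z(t+2)=P_{z-2}(t)$, the function $\psi$ is a combination of $4m$ Poisson kernels. By
(II), one of the kernels in $h$ occurs only once, so $h\ne0$. Then $\psi\ne0$ as well, for
otherwise $|h|$ would be both $2$-periodic and integrable.

The first condition in \eqref{eq:cond} holds because
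\[
\int_\R\psi(t)e^{-\pi ixt}\,dt=\big(1-e^{2\pi i(x-\theta)}\big)\int_\R h(t)e^{-\pi ixt}\,dt.
\]
For the second, fix $n\in\Z$ and let $g(x+iy)=e^{\pi inx-\pi|n|y}$. This function is
bounded, harmonic and $2$-periodic on $\C_+$, and $g\circ S$ has boundary values
$e^{-\pi i\beta n/t}$. Poisson's formula for $g\circ S$, together with \eqref{eq:SM},
gives for every $z\in\C_+$
\[
\int_\R P_{Mz}(t)\,e^{-\pi i\beta n/t}\,dt=g(z-2)=g(z),
\qquad
\int_\R P_{Mz}(t+2)\,e^{-\pi i\beta n/t}\,dt=g(M^2z).
\]
Apply this with $z=M^{2k}z_\pm$, and put $d_k=g(M^{2k}z_+)-g(M^{2k}z_-)$. We obtain
\[
\int_\R\psi(t)e^{-\pi i\beta n/t}\,dt
=\sum_{k=0}^{m-1}\big(\omega^kd_k-\omega^{k+1}d_{k+1}\big)=d_0-\omega^md_m.
\]
By (I) and the periodicity of $g$, we have $d_0=d_m=0$. This proves
Theorem~\ref{thm:negative}. \qed

\begin{remark}
For $\beta=4$ one may take $m=1$ and $z_\pm=\pm1+i\sqrt3$, which gives
\[
\psi=P_{1+i\sqrt3}-P_{1+i/\sqrt3}
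-e^{-2\pi i\theta}\big(P_{-1+i\sqrt3}-P_{-1+i/\sqrt3}\big).
\]
In general the poles depend only on $\beta$, and $\theta$ enters only through the
coefficients.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Theorem~\ref{thm:negative} shows that the condition $\beta\le1$ is necessary. For the rest
of this section let $0<\beta\le1$, and write $I=(-1,1)$.

\subsection{The operator $T$}
Put $f^*(t)=\beta t^{-2}f(-\beta/t)$. The map $f\mapsto f^*$ is an isometric involution of
$L^1(\R)$. For a measurable function $f\ge0$ on $I$, define
\[
Tf(t)=\sum_{j\ne0}f^*(t+2j)
=\sum_{j\neq0}\frac{\beta}{(t+2j)^2}\,f\Big(\frac{-\beta}{t+2j}\Big),\qquad t\in I.
\]
This makes sense because $|t+2j|>1\ge\beta$. A change of variables gives
\begin{equation}\label{eq:mass}
\int_ITf=\int_{|s|>1}f^*(s)\,ds=\int_{-\beta}^{\beta}f\le\int_If.
\end{equation}
For $w(t)=1/(1-t^2)$ we have
\begin{equation}\label{eq:w}
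Tw(t)=\sum_{j\ne0}\frac{\beta}{(t+2j)^2-\beta^2}
\le\frac\beta2\sum_{j\ne0}\Big(\frac1{t+2j-1}-\frac1{t+2j+1}\Big)=\beta\,w(t).
\end{equation}

\begin{lemma}\label{lem:sub}
If $F\in L^1(I)$ and $0\le F\le TF$ almost everywhere, then $F=0$.
\end{lemma}

\begin{proof}
Fix $c>0$, and let $G=F-cw$ and $E=\{t\in I:G(t)\ge0\}$. Since $c$ is arbitrary, it is
enough to show that $E$ is a null set.

The positive and negative parts of $G$ satisfy $G_+\le F$ and $G_-\le cw$. So $G_+$ is
integrable, and $TG_+$ and $TG_-$ are finite almost everywhere. By \eqref{eq:w},
\[
TG_+-TG_-=TF-c\,Tw\ge G+c(1-\beta)w.
\]
Integrate over $E$. By \eqref{eq:mass} we have $\int_ETG_+\le\int_IG_+=\int_EG<\infty$,
and therefore
\begin{equation}\label{eq:defect}
\int_E\big(TG_-+c(1-\beta)w\big)\le0.
\end{equation}
Both terms of the integrand are nonnegative. If $\beta<1$, the second is strictly positive,
so $E$ is null.

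Let $\beta=1$. Then \eqref{eq:defect} says that $TG_-=0$ almost everywhere on $E$. The term
$j=-1$ of $TG_-(t)$ is $(2-t)^{-2}G_-(Mt)$, so $Mt\in E$ for almost every $t\in E$. The
substitution $x=1/(1-t)$ maps $I$ onto $(1/2,\infty)$, turns $M$ into $x\mapsto x+1$, and
turns $w\,dt$ into $dx/(2x-1)$. The image $E'$ of $E$ thus satisfies $E'+1\subset E'$ up to
a null set, and
\[
\int_{E'}\frac{dx}{2x-1}=\int_Ew\le\frac1c\int_IF<\infty.
\]
Suppose that $E'$ meets an interval $[a,a+1)$, $a\ge1/2$, in a set of measure $\eta>0$.
Then it meets each $[a+k,a+k+1)$, $k\ge0$, in a set of measure at least $\eta$. The
integral over $E'$ is then at least $\sum_{k\ge0}\eta/(2a+2k+1)=\infty$, a contradiction.
Hence $E$ is null.
\end{proof}

\subsection{Conclusion}
Let $\psi\in L^1(\R)$ satisfy \eqref{eq:cond}. The periodizations
\[
\sum_{j\in\Z}e^{-\pi i\theta(t+2j)}\psi(t+2j)
\qquad\text{and}\qquad
\sum_{j\in\Z}\psi^*(t+2j)
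\]
belong to $L^1(I)$, and their Fourier coefficients are, up to normalization, the integrals
in \eqref{eq:cond}. So both vanish almost everywhere. Put $F=|\psi|+|\psi^*|$, and note that
$F^*=F$. The triangle inequality, applied to each periodization, gives
\[
F(t)\le\sum_{j\ne0}F(t+2j)=\sum_{j\ne0}F^*(t+2j)=TF(t)
\qquad\text{for almost every }t\in I.
\]
By Lemma~\ref{lem:sub}, $F=0$ almost everywhere on $I$. Since $F=F^*$, it also vanishes
almost everywhere on $\{|t|>\beta\}$. As $\beta\le1$, we conclude that $\psi=0$. This
completes the proof of Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:app}

The construction in \cite{RR} produces an infinite-dimensional space of counterexamples in
$L^2((1+t^2)\,dt)$. The functions \eqref{eq:psi} are bounded and $O(t^{-2})$, so they lie in
the same class, and they give the same conclusion.

\begin{corollary}
For $\beta>1$ and $\theta\in\R$, the finite combinations of Poisson kernels that satisfy
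\eqref{eq:cond} form an infinite-dimensional space.
\end{corollary}

\begin{proof}
Formula \eqref{eq:psi} works for any $m$ and $z_\pm$ with properties (I) and (II). We claim
that $\operatorname{Im}z_\pm$ can be made arbitrarily large. If $\phi/\pi$ is rational, let
$m$ be the order of $M^2$ and take $z_\pm=\pm1+iy$ with any $y>0$. If $\phi/\pi$ is
irrational, choose $m$ so that $2m\phi$ is congruent modulo $\pi$ to a small $\delta\ne0$,
and define $z_\pm$ as in Lemma~\ref{lem:orbits}; here $r\to\infty$ as $\delta\to0$. In both
cases $e^{4ik\phi}\ne1$ for $0<k<m$, so (I) and (II) follow as before.

Each resulting $h$ has a pole at $Mz_+$ or at $Mz_-$. These rational functions thus have
infinitely many poles in all, so their span is infinite-dimensional. Finally, the linear
map $h\mapsto h-\omega h(\cdot+2)$ is injective on $L^1(\R)$.
\end{proof}

\begin{remark}
Our arguments depend on both arms of the cross being arithmetic progressions. They do not
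replace the methods of \cite{RR} for irregularly perturbed crosses.
\end{remark}

\end{document}
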